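\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\Hs}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VAR}{\operatorname{VAR}}
\newcommand{\BIAS}{\operatorname{BIAS}}
\newcommand{\inlaw}{\xrightarrow{\mathcal L}}

\title{Sharp Asymptotic Theory for Linear Functionals\\ of Kernel Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the range of the smoothing parameter $\lambda$ in which linear functionals of kernel ridge regression are asymptotically normal, when the reproducing kernel Hilbert space is a Sobolev space of order $m$ in dimension $d$. For functionals with the smoothness indices $\delta\le\tau$ of Tuo and Zou, the threshold is $\lambda\asymp n^{-(m/d)(1+\delta/\tau)}$, with matching counterexamples for every such kernel. Without any smoothness hypothesis, the noise term is asymptotically normal for all bounded functionals exactly when $\lambda\gtrsim n^{-m/d}$. For independent design points and $n\lambda^{d/(2m)}\to\infty$, we give a necessary and sufficient condition for the normality of each individual functional, and an asymptotically exact formula for its worst-case bias. The results settle a conjecture of Tuo and Zou.
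\end{abstract}

\section{Introduction}

Suppose that we observe
\[
y_i=f(x_i)+e_i,\qquad i=1,\dots,n,
\]
at sites $x_i\in\Omega\subset\mathbb R^d$. The errors are independent of the sites and of each other. They share a distribution that does not depend on $n$, with mean zero and variance $\sigma^2\in(0,\infty)$. Let $f$ belong to the reproducing kernel Hilbert space $\Hs$ of a kernel $K$. The kernel ridge regression (KRR) estimator is
\[
\hat f=\operatorname*{argmin}_{v\in\Hs}\ \frac1n\sum_{i=1}^n(y_i-v(x_i))^2+\lambda\|v\|_\Hs^2 .
\]
A bounded linear functional $l(f)=\langle f,g\rangle_\Hs$, such as a value, a derivative or an integral of $f$, is usually estimated by $l(\hat f)$. Confidence intervals then rely on a normal approximation. We ask for which $g$ and $\lambda$ this approximation is valid.

\subsection{Problem of Interest and Overview of Our Results}

Tuo and Zou \cite{TZ} studied this question for $\Hs=H^m(\Omega)$. They describe the smoothness of $g$ by two indices $0<\delta\le\tau\le1$. Their Theorem 6 shows that the noise term of $l(\hat f)$ is asymptotically normal if $\lambda\to0$ and
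\begin{equation}\label{old}
\lambda^{-1}=o\big(n^{2m/\{d+2m(1-\delta/\tau)\}}\big).
\end{equation}
As in \cite{TZ}, both $\lambda$ and $f$ may depend on $n$. Our contributions are the following.

\begin{enumerate}
\item We replace (\ref{old}) by a necessary and sufficient condition (Theorem \ref{T:clt} and Table \ref{tab}). The new range is wider by a power of $n$ whenever $\delta<\tau$. We also obtain a Berry--Esseen bound and the best possible lower bound for the variance.

\item We remove the smoothness assumptions. Theorem \ref{T:all} applies to every $g\ne0$. At the usual choice $\lambda\asymp n^{-1}$, normality holds for all functionals if and only if $m\ge d$.

\item The design assumption of \cite{TZ} turns out to fail for independent sites (Proposition \ref{P:holes}). We treat such designs by another method, which loses no logarithm. It gives a criterion for the normality of each functional (Theorem \ref{T:iid}) and its exact worst-case bias (Theorem \ref{T:bias}). The latter includes $L_2$ inner products, for which \cite{TZ} left the order of the bias open.

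\item We resolve the conjecture in \cite{TZ} that a source condition of order $\kappa>d/(2m)$ cannot be weakened (Corollary \ref{C:series}). For the noise term it is false. For the statistic centered at $l(f)$ it is true, apart from the endpoint.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Class of functionals & Sufficient, by \cite{TZ} & Necessary and sufficient\\
\midrule
$0<\delta\le\tau<1$ & (\ref{old}) & $\lambda^{-1}=o(n^{(m/d)(1+\delta/\tau)})$\\
$0<\delta<\tau=1$ & (\ref{old}) & $\lambda^{-1}=O(n^{(m/d)(1+\delta)})$\\
all $g\neq0$ & no result & $\lambda^{-1}=O(n^{m/d})$\\
\bottomrule
\end{tabular}
\caption{Conditions for the noise term to be asymptotically normal for every fixed functional in a class and every error distribution, when $A_1n^{-2m/d}\le\lambda\to0$.}\label{tab}
\end{table}

Section \ref{S:bv} sets up the decomposition of the error. Section \ref{S:main} states the theorems and Section \ref{S:ex} applies them. All proofs are in the Supplementary Material.

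\subsection{Related Work}

\textit{Error bounds for KRR.} Global rates are given in \cite{CD,FS}. With $\lambda\asymp n^{-1}$, KRR is a minimax linear estimator of functionals in the sense of \cite{Do}. Mou et al.\ \cite{Mou} prove risk bounds that are optimal up to constants for a broad class of functionals, including irregular ones. For a weighted mean, Hirshberg, Maleki and Zubizarreta \cite{HMZ} prove asymptotic linearity and an upper bound for the worst-case bias. That bound has the same two-term shape as our Theorem \ref{T:bias}, which is an asymptotic equality and holds for all functionals. Hou and Li \cite{HL} bound pointwise derivative errors for a wavelet kernel over H\"older classes, under a condition of the form $n\lambda^{d/(2m)}\gtrsim\log(1/\lambda)$.

\textit{Statistical inference for KRR.} Pointwise normality was established for regression splines in \cite{Hu} and for smoothing splines in \cite{SC}. Uniform bands are constructed in \cite{SV}. The closest work is \cite{TZ}. From it we take the setting, the two indices, the identities of Section \ref{S:bv}, and the idea of checking Lindeberg's condition by an interpolation inequality. Normalizing by a regularized Riesz representer is familiar from sieve inference \cite{CL}. Our treatment of random designs draws on three further ideas: local polynomial bounds for the power function \cite{WS}, averaging over the holes of a design instead of using the largest one \cite{KS}, and bounding expectations directly instead of using operator concentration \cite{MR}.

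\section{Bias and Variance}\label{S:bv}

Let $\pi$ be the probability measure on $\Omega$ specified in Assumption \ref{A:design} below. The subscripts $\pi$ and $n$ on norms and inner products refer to $L_2(\pi)$ and to the empirical measure of the sites. With $K_x=K(\cdot,x)$, define operators on $\Hs$ and \emph{regularized representers} by
\[
T=\int K_x\otimes K_x\,d\pi,\quad T_n=\frac1n\sum_{i=1}^nK_{x_i}\otimes K_{x_i},\quad
r=(T+\lambda)^{-1}g,\quad r_n=(T_n+\lambda)^{-1}g .
\]
Put $V=\|r\|_\pi^2$, $W=\|r\|_\Hs^2$, $V_n=\|r_n\|_n^2$ and $W_n=\|r_n\|_\Hs^2$. We have $l(\hat f)=n^{-1}\sum_i r_n(x_i)y_i$ and $l(v)=\langle r_n,v\rangle_n+\lambda\langle r_n,v\rangle_\Hs$. Hence
\begin{equation}\label{dec}
l(\hat f)-l(f)=\frac1n\sum_{i=1}^nr_n(x_i)e_i-\lambda\langle r_n,f\rangle_\Hs .
\end{equation}
Given the sites, the bias, the worst-case bias and the variance are therefore
\[
\BIAS_f=-\lambda\langle r_n,f\rangle_\Hs,\qquad B_n=\sup_{\|f\|_\Hs\le1}|\BIAS_f|=\lambda W_n^{1/2},\qquad \VAR=\sigma^2V_n/n .
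\]
The standardized noise term and its Lindeberg ratio are
\[
Z_n=\frac{\sum_i r_n(x_i)e_i}{\sigma\sqrt{nV_n}},\qquad \Lambda_n=\frac{\max_i r_n(x_i)^2}{nV_n},
\]
with $Z_n=0$ and $\Lambda_n=1$ if $V_n=0$. We say that \emph{normality holds} if $Z_n\inlaw N(0,1)$ for every error distribution. The following fact is standard.

\begin{lemma}\label{L:clt}
Normality holds if and only if $\E\Lambda_n\to0$. This condition is already necessary for symmetric $\pm1$ errors. Moreover,
\[
\sup_z|\PP(Z_n\le z)-\Phi(z)|\le \sigma^{-3}\,\E|e_1|^3\,(\E\Lambda_n)^{1/2}.
\]
\end{lemma}

Let $\mu$ be the spectral measure of $g$ with respect to $T$. Under our assumptions $T$ is injective, so $\mu$ lives on $(0,\infty)$. We shall use
\begin{equation}\label{spec}
\begin{gathered}
V=\int\frac{u\,d\mu(u)}{(u+\lambda)^2},\qquad W=\int\frac{d\mu(u)}{(u+\lambda)^2},\\
Q(t):=\int\frac{d\mu(u)}{u+t}=\sup_{v\ne0}\frac{l(v)^2}{\|v\|_\pi^2+t\|v\|_\Hs^2}.
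\end{gathered}
\end{equation}

\section{Main Results}\label{S:main}

\subsection{Assumptions}

Assumptions \ref{A:sob} and \ref{A:design} are in force throughout. We write
\[
\beta=\frac d{2m}\in(0,1),\qquad \theta=n^{-2m/d},
\]
and take $0<\lambda\le1$ to be nonrandom.

\begin{assumption}\label{A:sob}
The set $\Omega$ is compact and convex and has interior points. The space $\Hs$ equals $H^m(\Omega)$ with an equivalent norm, for a real number $m>d/2$.
\end{assumption}

\begin{assumption}\label{A:design}
One of the following holds.
\begin{itemize}
\item[(F)] The sites are deterministic, $\pi$ is uniform on $\Omega$, and there is $c_0\ge1$, independent of $n$, such that $c_0^{-1}(T+\theta)\preceq T_n+\theta\preceq c_0(T+\theta)$.
\item[(R)] The sites are independent with law $\pi$, whose density $p$ on $\Omega$ lies between two positive constants.
\end{itemize}
\end{assumption}

Condition (F) restates Assumption 3 of \cite{TZ} for deterministic sites, and it covers quasi-uniform designs. For random sites, that assumption requires, with high probability,
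\begin{equation}\label{tz3}
\|v\|_{L_2}\le C\max\{\|v\|_n,\ n^{-m/d}\|v\|_\Hs\}\quad\text{for all }v\in\Hs .
\end{equation}
When it holds, our sufficient conditions apply after conditioning on the sites. The supplement of \cite{TZ} asserts that it holds under (R). This is not so, because independent points leave holes of radius $(\log n/n)^{1/d}$; see \cite{RS}.

\begin{proposition}\label{P:holes}
Under (R), for every constant $C$ the probability of (\ref{tz3}) tends to zero.
\end{proposition}

For $0\le\delta\le\tau\le1$ with $\tau>0$, and $L\ge1$, let
\[
\G(\delta,\tau,L)=\{g\in\Hs:\ L^{-1}t^{\tau-1}\le Q(t)\le Lt^{\delta-1}\text{ for }0<t\le1\},
\]
and let $\G(\delta,\tau)$ be the union over $L$. Note that $\G(0,1)=\Hs\setminus\{0\}$. For $\delta>0$ these are the functionals satisfying Assumptions 2 and 4 of \cite{TZ}, as the next statement shows.

\begin{proposition}\label{P:class}
A function $g$ belongs to $\G(\delta,\tau)$ if and only if, for some $C,c>0$,
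\begin{gather}
|l(v)|\le C\|v\|_{L_2}^\delta\|v\|_\Hs^{1-\delta}\quad\text{for all }v\in\Hs,\label{a2}\\
\sup_{\|v\|_\Hs\le R\|v\|_{L_2}}l(v)/\|v\|_{L_2}>cR^{1-\tau}\quad\text{for all large }R.\label{a4}
\end{gather}
\end{proposition}

The relevant scale for this class, and the corresponding effective sample size, are
\begin{equation}\label{nu}
q=\delta/\tau,\qquad \rho=\lambda^{2/(1+q)},\qquad \nu=n\rho^\beta=n\lambda^{d\tau/\{m(\delta+\tau)\}}.
\end{equation}
Constants $c,C,A_1,A_2,L_0$ are positive. They depend only on the quantities in Assumptions \ref{A:sob} and \ref{A:design} and, where a class is involved, on its parameters. Under (F), a statement that holds with probability at least $1-C/\nu$ simply holds whenever $\nu>C$.

\subsection{Upper Bounds}

The first theorem assumes nothing about the functional.

\begin{theorem}\label{T:all}
For $g\neq0$, put $\rho_g=\min\{\lambda,V/W\}$ and $\nu_g=n\rho_g^\beta$. Then $\E\Lambda_n\le C/\nu_g$. With probability at least $1-C/\nu_g$,
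\[
c\sigma^2V/n\le\VAR\le C\sigma^2V/n,\qquad B_n^2\le C\lambda^2V/\rho_g .
\]
\end{theorem}

\begin{theorem}\label{T:upper}
Let $\delta>0$, $g\in\G(\delta,\tau,L)$ and $\lambda\le A_2$. Then $\rho_g\ge c\rho$. Consequently $\E\Lambda_n\le C/\nu$, and $B_n^2/\VAR\le Cn\rho^q/\sigma^2$ with probability at least $1-C/\nu$.
\end{theorem}

By Lemma \ref{L:clt}, errors with a third moment give the Berry--Esseen rate $\nu^{-1/2}$, uniformly over the class. If $\nu\to\infty$ and $n\rho^q\to0$, the bias is negligible uniformly over bounded sets of $f$.

\subsection{Lower Bounds}

\begin{theorem}\label{T:lower}
Let $\delta>0$ and $\lambda\le A_2$, and put $\omega=2\delta(1-\tau)/(\delta+\tau)$.
\begin{enumerate}
\item[(a)] For each $g\in\G(\delta,\tau,L)$, we have $\VAR\ge c\sigma^2n^{-1}\lambda^{-\omega}$ with probability at least $1-C/\nu$.
\item[(b)] If $L\ge L_0$ and $\lambda\ge A_1\theta$, some $g\in\G(\delta,\tau,L)$ satisfies $\E\Lambda_n\ge c\min\{1,1/\nu\}$. When $\nu\ge1$, the same $g$ satisfies $\E\VAR\le C\sigma^2n^{-1}\lambda^{-\omega}$.
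\end{enumerate}
\end{theorem}

Thus the largest value of $\E\Lambda_n$ over the class has the exact order $\min\{1,1/\nu\}$, and the exponent $\omega$ is optimal. Theorem 2 of \cite{TZ} has the exponent $\delta(1-\tau)/\tau$, which is smaller when $\delta<\tau<1$.

\subsection{Asymptotic Normality}

We can now state the main result.

\begin{theorem}\label{T:clt}
Suppose that $\lambda\to0$ and $\lambda\ge A_1n^{-2m/d}$.
\begin{enumerate}
\item[(a)] Let $0<\delta\le\tau\le1$ and $L\ge L_0$. Normality holds for every sequence $g_n\in\G(\delta,\tau,L)$ if and only if
\begin{equation}\label{new}
\lambda^{-1}=o\big(n^{(m/d)(1+\delta/\tau)}\big).
\end{equation}
\item[(b)] Let $0<\delta\le\tau<1$. Normality holds for every fixed $g\in\G(\delta,\tau)$ if and only if (\ref{new}) holds.
\item[(c)] Let $0\le\delta<1$. Normality holds for every fixed $g\in\G(\delta,1)$ if and only if $\lambda^{-1}=O(n^{(m/d)(1+\delta)})$.
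\end{enumerate}
In particular, normality holds for every fixed $g\ne0$ if and only if $\lambda^{-1}=O(n^{m/d})$.
\end{theorem}

The exponents in (\ref{old}) and (\ref{new}) agree when $q=1$. For $q<1$, their ratio is
\[
\frac{\text{exponent in (\ref{new})}}{\text{exponent in (\ref{old})}}=\frac{(1+q)\{1+(1-q)/\beta\}}2>\frac{(1+q)(2-q)}2\ge1 .
\]
The necessity statements hold for each kernel and each sequence of designs allowed by our assumptions. The counterexamples have a gap in their spectrum, followed by a spike whose width is comparable to the spacing of the sites.

\subsection{Individual Functionals under Random Designs}

Under (R), one can decide the question for each functional separately. In the next two theorems $g\ne0$ is arbitrary and may depend on $n$.

\begin{theorem}\label{T:iid}
Assume (R), $n\ge6$ and $\lambda\ge\theta$. Then
\begin{equation}\label{rel}
\E\big\{\|r_n-r\|_n^2+\lambda\|r_n-r\|_\Hs^2\big\}\le \frac{CV}{n\lambda^\beta}.
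\end{equation}
Suppose further that $\lambda\to0$, $n\lambda^\beta\to\infty$ and $\|f\|_\Hs=O(1)$. Then
\begin{equation}\label{lin}
\frac{l(\hat f)-l(f)+\lambda\langle r,f\rangle_\Hs}{\sigma\sqrt{V/n}}=\frac{\sum_ir(x_i)e_i}{\sigma\sqrt{nV}}+o_\PP(1).
\end{equation}
For any given error distribution, (\ref{lin}) converges in law to $N(0,1)$ if and only if
\begin{equation}\label{lind}
V^{-1}\int_{\{r^2>\epsilon nV\}}r^2\,d\pi\to0\quad\text{for every }\epsilon>0 .
\end{equation}
In that case $n\VAR/(\sigma^2V)\to1$ in probability.
\end{theorem}

\begin{theorem}\label{T:bias}
Assume (R), $\lambda\to0$ and $n\lambda^\beta\to\infty$. Let
\[
D=\lambda^2\int r(x)^2\|(T+\lambda)^{-1}K_x\|_\Hs^2\,d\pi(x).
\]
Then $c\lambda^{1-\beta}V\le D\le C\lambda^{1-\beta}V$, and
\[
\frac{B_n^2}{\lambda^2W+D/n}\to1\quad\text{in probability.}
\]
\end{theorem}

\section{Examples}\label{S:ex}

We write $a_n\asymp_\PP b_n$ when $a_n/b_n$ and $b_n/a_n$ are bounded in probability.

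\subsection{Point Evaluations and Derivatives}

The following conclusions were obtained in \cite{TZ} at interior points, under an assumption that excludes (R). They hold under (R) as well, and up to the boundary.

\begin{corollary}\label{C:point}
Let $l(v)=D^\alpha v(x_0)$ with $x_0\in\Omega$ and $m>|\alpha|+d/2$. If $\lambda\to0$ and $n\lambda^\beta\to\infty$, then normality holds and $\VAR\asymp_\PP\sigma^2n^{-1}\lambda^{-(d+2|\alpha|)/(2m)}$.
\end{corollary}

\subsection{$L_2$ Inner Products}

\begin{corollary}\label{C:l2}
Let $l(v)=\int_\Omega hv\,dx$ with $0\ne h\in L_2$. Assume (R), $\lambda\to0$ and $n\lambda^\beta\to\infty$. Then normality holds, $n\VAR\to\sigma^2\int h^2/p\,dx$ in probability, and
\[
B_n\asymp_\PP\lambda W^{1/2}+n^{-1/2}\lambda^{1/2-d/(4m)}=o(\lambda^{1/2}).
\]
If $h/p\in\Hs$, then $B_n\asymp_\PP\lambda+n^{-1/2}\lambda^{1/2-d/(4m)}$.
\end{corollary}

\subsection{Expressions in Terms of the Eigensystem}

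Let $\mathcal S_\kappa=\{g\ne0:\int u^{-\kappa}d\mu(u)<\infty\}$. For $0\le\kappa\le1$ this set does not depend on the choice of $\pi$, by the L\"owner--Heinz inequality. It is the source condition of the supplement of \cite{TZ}. Normality is stated there for $\kappa>d/(2m)$ and $\lambda=o(n^{-1})$, and the bound on $\kappa$ is conjectured to be unimprovable.

\begin{corollary}\label{C:series}
Let $0\le\kappa<1$, $\lambda\to0$ and $\lambda\ge A_1n^{-2m/d}$.
\begin{enumerate}
\item[(a)] Normality holds for every $g\in\mathcal S_\kappa$ if and only if $\lambda\gtrsim n^{-m(1+\kappa)/d}$.
\item[(b)] We have $\VAR^{-1/2}\{l(\hat f)-l(f)\}\inlaw N(0,1)$ for every $g\in\mathcal S_\kappa$, every sequence of $f$ bounded in $\Hs$ and every error distribution if and only if $\kappa>0$ and
\[
n^{-m(1+\kappa)/d}\lesssim\lambda\lesssim n^{-(1+\kappa)/(2\kappa)} .
\]
\end{enumerate}
\end{corollary}

By (a), the noise term is normal for $\lambda\asymp n^{-1}$ exactly when $\kappa\ge d/m-1$, and for some $\lambda=o(n^{-1})$ exactly when $\kappa>d/m-1$. Since $d/m-1<d/(2m)$, the conjecture fails for the noise term. The window in (b) is nonempty exactly when $\kappa\ge d/(2m)$. So the conjectured value is the right one for the centered statistic, and this window should replace the condition $\lambda=o(n^{-1})$.

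\section{Discussion}

Our necessity results cover $\lambda\ge A_1n^{-2m/d}$, the same type of range as in the lower bounds of \cite{TZ}. We make no claim for smaller $\lambda$. For $\delta=\tau=1$, condition (\ref{new}) is shown to be necessary only for sequences of functionals. We do not know whether one fixed $L_2$ inner product can fail to be normal when $n\lambda^\beta$ stays bounded. Under (F), we have a sufficient condition for each functional (Theorem \ref{T:all}), but no counterpart of the criterion (\ref{lind}).

\appendix
\section*{Supplementary Material}

\section{Preliminaries}

The Gagliardo--Nirenberg inequality \cite{BM} states that, for $m>|\alpha|+d/2$,
\begin{equation}\label{gn}
\|D^\alpha v\|_\infty\le C\|v\|_{L_2}^{1-b}\|v\|_{H^m}^{b},\qquad b=(d+2|\alpha|)/(2m).
\end{equation}
For $\alpha=0$, Young's inequality turns this into
\begin{equation}\label{sob}
\|v\|_\infty^2\le Ct^{-\beta}\big(\|v\|_\pi^2+t\|v\|_\Hs^2\big)\qquad\text{for all }t>0 .
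\end{equation}
If $\chi\in C_c^\infty(\mathbb R^d)$, $z\in\Omega$ and $0<t\le1$, then by scaling the bump $\psi=\chi((\cdot-z)/t^{1/(2m)})$ satisfies
\begin{equation}\label{bump}
\|\psi\|_\pi^2\le Ct^\beta,\qquad\|\psi\|_\Hs^2\le Ct^{\beta-1}.
\end{equation}

\begin{lemma}\label{L:spike}
There is $\gamma\in(0,1)$ with the following property. Let $\Hs_j$ be the spectral subspace of $T$ for $(\gamma^{j+1},\gamma^j]$. For each $j\ge0$ and $z\in\Omega$, some unit vector of $\Hs_j$ is at least $c\gamma^{j(1-\beta)/2}$ at all points of $\Omega$ within distance $c\gamma^{j/(2m)}$ of $z$.
\end{lemma}

\begin{proof}
Take $\psi$ as in (\ref{bump}), with $\chi=1$ on the unit ball. For $M>1$, let $\psi^+$ and $\psi^-$ be its spectral projections on $(Mt,\infty)$ and $(0,t/M]$. Then $Mt\|\psi^+\|_\Hs^2\le\|\psi^+\|_\pi^2\le Ct^\beta$, so (\ref{sob}) at $Mt$ gives $\|\psi^+\|_\infty^2\le CM^{-\beta}$. Likewise $\|\psi^-\|_\pi^2\le(t/M)\|\psi^-\|_\Hs^2\le Ct^\beta/M$, so (\ref{sob}) at $t/M$ gives $\|\psi^-\|_\infty^2\le CM^{\beta-1}$.

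Fix $M$ so large that both sup norms are at most $1/4$. Put $\gamma=M^{-2}$ and $t=\gamma^j/M$. The function $\psi-\psi^+-\psi^-$ lies in $\Hs_j$, is at least $1/2$ within distance $t^{1/(2m)}$ of $z$, and has squared norm at most $Ct^{\beta-1}$. Normalize it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:clt}]
Given the sites and $V_n>0$, we have $Z_n=\sum a_ie_i/\sigma$ with $\sum a_i^2=1$ and $\max a_i^2=\Lambda_n$. By Lindeberg's theorem, the Kolmogorov distance of such a sum from $N(0,1)$ is at most a bounded function of $\Lambda_n$ that tends to zero with $\Lambda_n$. This proves sufficiency. The Berry--Esseen theorem and $\sum|a_i|^3\le\Lambda_n^{1/2}$ give the stated rate.

For symmetric $\pm1$ errors, $\E Z_n^4\le3-2\E\Lambda_n^2$. Convergence to $N(0,1)$ implies $\liminf\E Z_n^4\ge3$ by Fatou's lemma. Hence $\E\Lambda_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:holes}]
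For small $c$, the set $\Omega$ contains $M\asymp n/\log n$ disjoint balls of radius $h=c(\log n/n)^{1/d}$, each of $\pi$-measure at most $\log n/(2n)$. The expected number of balls containing no site is at least $M\{1-\log n/(2n)\}^n\to\infty$. The events that two balls are empty are negatively correlated, because $1-a-b\le(1-a)(1-b)$. By Chebyshev's inequality, some ball is empty with probability tending to one. A bump $v$ supported in that ball has $\|v\|_n=0$ and $\|v\|_{L_2}\ge ch^m\|v\|_\Hs$, while $h^mn^{m/d}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:class}]
The norms of $L_2$ and $L_2(\pi)$ are equivalent. The bound $Q(t)\le Lt^{\delta-1}$ extends to $t>1$ with a larger constant, since $Q(t)\le\|g\|_\Hs^2/t$. By (\ref{spec}) and $\inf_{t>0}t^{\delta-1}(a^2+tb^2)\asymp a^{2\delta}b^{2-2\delta}$, it is equivalent to (\ref{a2}).

Taking $R=t^{-1/2}$ in (\ref{a4}) gives $Q(t)\ge ct^{\tau-1}$ for small $t$. This extends to $t\le1$ because $tQ(t)$ is increasing. Conversely, choose $v$ with $\|v\|_\pi^2+t\|v\|_\Hs^2=1$ and $l(v)=Q(t)^{1/2}$. Let $w=v\pm2$, with the sign chosen so that $l(w)\ge l(v)$. Then $1\le\|w\|_\pi\le3$, and $\|w\|_\Hs\le2t^{-1/2}$ for small $t$. This gives (\ref{a4}).
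\end{proof}

\section{Proof of Theorem \ref{T:iid}}

For $I\subset\{1,\dots,n\}$, define
\[
\|v\|_{*,I}^2=\Big\langle v,\Big(\frac1n\sum_{i\in I}K_{x_i}\otimes K_{x_i}+\lambda\Big)^{-1}v\Big\rangle_\Hs
=\sup_{w\ne0}\frac{\langle v,w\rangle_\Hs^2}{n^{-1}\sum_{i\in I}w(x_i)^2+\lambda\|w\|_\Hs^2}.
\]
We omit $I$ when it is the full index set. Clearly $\|v\|_*\le\|v\|_{*,I}$. Put $\Delta=r_n-r$. Since $(T_n+\lambda)\Delta=(T-T_n)r$, for every design
\begin{equation}\label{delta}
\|\Delta\|_n^2+\lambda\|\Delta\|_\Hs^2=\|(T-T_n)r\|_*^2 .
\end{equation}

\begin{lemma}\label{L:lev}
Under (R), if $\lambda\ge\theta$ and $|I|\ge n/4$, then $\sup_{x\in\Omega}\E\|K_x\|_{*,I}^2\le C\lambda^{-\beta}$.
\end{lemma}

\begin{proof}
Let $[v]_m$ be the top-order seminorm of $H^m(\Omega)$, of Slobodeckij type if $m$ is not an integer. By the Bramble--Hilbert lemma \cite{DS} and Sobolev embedding, each $v$ is within $C[v]_m$ in sup norm of a polynomial of degree less than $m$. Choose interior points that are unisolvent for these polynomials. Surround them by balls $U_1,\dots,U_k\subset\Omega$ so small that $\|P\|_\infty\le C\max_a\inf_{U_a}|P|$ for each such polynomial $P$. Then
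\begin{equation}\label{norming}
\|v\|_\infty^2\le C\sum_{a=1}^k\inf_{U_a}v^2+C[v]_m^2 .
\end{equation}

Fix $x\in\Omega$ and $0<h\le1$. By convexity, $F(y)=x+h(y-x)$ maps $\Omega$ into itself, and $[v\circ F]_m^2\le Ch^{2m-d}\|v\|_\Hs^2$. Let $E_h$ be the event that each $F(U_a)$ contains at least $c_1nh^d$ sites with index in $I$. For small $c_1$, the binomial Chernoff bound gives $\PP(E_h^c)\le k\exp(-cnh^d)$. On $E_h$, inequality (\ref{norming}) applied to $v\circ F$ yields
\[
v(x)^2\le Ch^{-d}\,\frac1n\sum_{i\in I}v(x_i)^2+Ch^{2m-d}\|v\|_\Hs^2 .
\]
Hence $\|K_x\|_{*,I}^2\le C(h^{-d}+h^{2m-d}/\lambda)$ on $E_h$. For $h>1$ this bound always holds, since $\|K_x\|_{*,I}^2\le K(x,x)/\lambda$, and we let $E_h$ be the sure event.

Now put $h_j=2^j\lambda^{1/(2m)}$ and use the first $j\ge0$ for which $E_{h_j}$ occurs. As $nh_j^d\ge2^{jd}$,
\[
\E\|K_x\|_{*,I}^2\le C\lambda^{-\beta}\Big\{1+\sum_{j\ge1}2^{j(2m-d)}\exp(-c2^{(j-1)d})\Big\}\le C\lambda^{-\beta}.\qedhere
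\]
\end{proof}

Let $Y_i=T-K_{x_i}\otimes K_{x_i}$, so that $\E Y_i=0$. If $v$ is nonrandom, $i\notin I$ and $|I|\ge n/4$, then independence and Lemma \ref{L:lev} give
\begin{equation}\label{one}
\E\|Y_iv\|_{*,I}^2\le\int v(x)^2\,\E\|K_x\|_{*,I}^2\,d\pi(x)\le C\lambda^{-\beta}\|v\|_\pi^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:iid}]
Split the indices into two nearly equal sets $I_1,I_2$. Then $(T-T_n)r=\xi_1+\xi_2$ with $\xi_a=n^{-1}\sum_{i\in I_a}Y_ir$. Given the sites in $I_2$, the summands of $\xi_1$ are independent and centered. By (\ref{one}),
\[
\E\|\xi_1\|_*^2\le\E\|\xi_1\|_{*,I_2}^2\le CV/(n\lambda^\beta).
\]
The same holds for $\xi_2$, and (\ref{rel}) follows from (\ref{delta}).

By (\ref{dec}), the remainder in (\ref{lin}) equals $\{n^{-1}\sum\Delta(x_i)e_i-\lambda\langle\Delta,f\rangle_\Hs\}/(\sigma\sqrt{V/n})$. By (\ref{rel}), its second moment is at most $C/(n\lambda^\beta)+C\lambda^{1-\beta}\|f\|_\Hs^2/\sigma^2$, which tends to zero.

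The leading term is a sum of $n$ independent identically distributed variables of variance $1/n$. Put $U=r(x_1)/\sqrt V$. By the Lindeberg--Feller theorem, the sum tends to $N(0,1)$ if and only if
\[
\mathcal L(\epsilon):=\E\big[U^2e_1^2;\ |Ue_1|>\epsilon\sqrt n\big]\to0\quad\text{for all }\epsilon>0 .
\]
This is equivalent to (\ref{lind}), because for all $a,M>0$
\[
a^2\PP(|e_1|\ge a)\,\E[U^2;|U|>\epsilon\sqrt n/a]\le\mathcal L(\epsilon)\le\E[e_1^2;|e_1|>M]+\sigma^2\E[U^2;|U|>\epsilon\sqrt n/M].
\]
Finally, assume (\ref{lind}). Truncating $r^2$ at $\epsilon nV$ and using Chebyshev's inequality gives $\|r\|_n^2/V\to1$ in probability. By (\ref{rel}), the same holds for $V_n/V$.
\end{proof}

\section{Proofs of Theorems \ref{T:all}, \ref{T:upper} and \ref{T:lower}(a)}

\begin{lemma}\label{L:transfer}
Under (F), for $\theta\le s\le\lambda$,
\[
(4c_0)^{-1}(V+sW)\le V_n+sW_n\le4c_0(V+sW).
\]
\end{lemma}

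\begin{proof}
Put $S=T+s$ and $S_n=T_n+s$. For $u\ge0$, the numbers $(u+\lambda)^2$ and $(u+s)^2+\lambda^2$ are within a factor $2$ of each other. So $V+sW=\langle g,S(T+\lambda)^{-2}g\rangle_\Hs$ is within a factor $2$ of $\langle g,(S+\lambda^2S^{-1})^{-1}g\rangle_\Hs$. The same is true of the empirical quantities.

By (F), $c_0^{-1}S\preceq S_n\preceq c_0S$. Inversion reverses the operator order, so the same two-sided comparison holds for $S^{-1}$ and $S_n^{-1}$. It therefore holds for $S+\lambda^2S^{-1}$ and $S_n+\lambda^2S_n^{-1}$, and then for their inverses.
\end{proof}

Lemma \ref{L:transfer} and (\ref{rel}) imply that, under either design,
\begin{equation}\label{vup}
\E V_n\le C(V+\theta W)\qquad\text{for }\lambda\ge\theta,\ n\ge6 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:all}]
Since $\Lambda_n\le1$, we may assume that $\nu_g=(\rho_g/\theta)^\beta$ exceeds a large constant. Note that $\rho_gW\le V$.

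Under (F), Lemma \ref{L:transfer} with $s=\rho_g$ gives $V_n+\rho_gW_n\le8c_0V$. With $s=\theta$ it gives
\[
V_n\ge\frac V{4c_0}-\theta W_n\ge\frac V{4c_0}-\frac{8c_0\theta V}{\rho_g}\ge\frac V{8c_0}.
\]
By (\ref{sob}) and (F), $\|r_n\|_\infty^2\le C\rho_g^{-\beta}(V_n+\rho_gW_n)\le C\rho_g^{-\beta}V$. All the claims follow.

Under (R), (\ref{sob}) gives $\|r\|_\infty^2\le C\rho_g^{-\beta}V$. Hence $\|r\|_n^2$ has mean $V$ and variance at most $CV^2/\nu_g$. By (\ref{rel}) and $\lambda\ge\rho_g$, the event
\[
\big|\|r\|_n^2-V\big|\le V/2,\qquad\|\Delta\|_n^2+\lambda\|\Delta\|_\Hs^2\le V/25
\]
has probability at least $1-C/\nu_g$. On this event $V/4\le V_n\le3V$ and $W_n\le2W+2V/\lambda\le4V/\rho_g$. Moreover,
\[
\Lambda_n\le8\big(\|r\|_\infty^2/n+\|\Delta\|_n^2\big)/V ,
\]
and the right side has expectation at most $C/\nu_g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:upper} and \ref{T:lower}(a)]
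Let $s,t>0$ satisfy $st\ge\lambda^2$. For $u>s$ we have $(u+\lambda)^2\le2u^2+2st\le2u(u+t)$. For $u\le s$ we have $(u+t)^{-1}\le2s/\{t(u+s)\}$. Integrating against $\mu$ gives
\begin{equation}\label{two}
Q(t)\le2V+(2s/t)Q(s).
\end{equation}
Splitting the integral for $W$ at $s$ gives, for every $s>0$,
\begin{equation}\label{wsplit}
sW\le V+s\lambda^{-2}\mu((0,s]),\qquad\mu((0,s])\le2sQ(s).
\end{equation}

Take $s=\rho$ and $t=M\rho^q$ with $M=(4L^2)^{1/\tau}$. Then $st=M\lambda^2$, and $t\le1$ if $A_2$ is small. Since $\rho^\delta=(t/M)^\tau$, the last term of (\ref{two}) is at most $t^{\tau-1}/(2L)$. Therefore
\begin{equation}\label{vlow}
V\ge t^{\tau-1}/(4L)=c\rho^{\delta-q}=c\lambda^{-\omega}.
\end{equation}
As $\lambda^2=\rho^{1+q}$, (\ref{wsplit}) now gives $\rho W\le V+2L\rho^{\delta-q}\le CV$. Also $\rho\le\lambda$, so $\rho_g\ge c\rho$. The remaining claims follow from Theorem \ref{T:all} and (\ref{vlow}).
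\end{proof}

A fixed functional with $\tau=1$ does slightly better.

\begin{lemma}\label{L:fixed}
If $0\le\delta<1$ and $g\in\G(\delta,1)$ is fixed, then $\rho_g/\rho\to\infty$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Here $\lambda^2=\rho^{1+\delta}$, so $\lambda/\rho\to\infty$. For fixed $M$, (\ref{wsplit}) gives
\[
M\rho W\le V+M\rho^{-\delta}\mu((0,M\rho]).
\]
As $\lambda\downarrow0$, $V$ increases to $V_0=\int u^{-1}d\mu\in(0,\infty]$. If $V_0=\infty$, the last term is $o(V)$ because it is bounded. If $V_0<\infty$, it is at most $M^2\rho^{1-\delta}V_0$, which is again $o(V)$. Hence $\liminf V/(\rho W)\ge M$ for every $M$.
\end{proof}

\section{Proofs of Theorems \ref{T:lower}(b) and \ref{T:clt}}

We first produce a functional that puts a large weight on one observation.

\begin{lemma}\label{L:weight}
There is $\eta\in(0,1)$ with the following property. Let $n\ge6$ and $\theta\le t=\gamma^J\le\eta\lambda$. Then there is a nonrandom unit vector $\phi\in\Hs_J$ such that, for all $g'\in\Hs$ and $a,\Gamma>0$, the following holds. If both functionals $g=g'\pm a\phi$ satisfy
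\begin{equation}\label{dom}
V+\theta W\le\Gamma a^2t/\lambda^2,
\end{equation}
then at least one of them has $\E\Lambda_n\ge c/(\Gamma nt^\beta)$.
\end{lemma}

\begin{proof}
Let $\psi\in\Hs_J$ be the unit vector of Lemma \ref{L:spike}. We center it at $z=x_1$ under (F) and at any fixed point under (R). Under (R), its ball has $\pi$-measure at least $ct^\beta\ge c/n$. So under either design
\[
\PP\big(\max_i\psi(x_i)\ge c_2t^{(1-\beta)/2}\big)\ge2p_0
\]
for some constants $c_2,p_0>0$.

Consider the functional $(T+\lambda)\psi$. For it, $r=\psi$ and $\|r\|_\pi^2\le t$. We claim that
\begin{equation}\label{small}
\E\max_i\Delta(x_i)^2\le C\lambda^{-\beta}t\le C\eta^\beta t^{1-\beta}.
\end{equation}
Under (R), this follows from $\max_i\Delta(x_i)^2\le n\|\Delta\|_n^2$ and (\ref{rel}). Under (F), the variational formula for $\|\cdot\|_*$ gives
\[
\|(T-T_n)\psi\|_*\le C\|\psi\|_\pi+\|\psi\|_n\le Ct^{1/2},
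\]
and (\ref{small}) follows from (\ref{sob}) at $\lambda$, (F) and (\ref{delta}).

Fix $\eta$ so small that $\max_i|\Delta(x_i)|\le\frac12c_2t^{(1-\beta)/2}$ with probability at least $1-p_0$. Let $\phi$ be $(T+\lambda)\psi$ divided by its norm, which is at most $2\lambda$. Then, with probability at least $p_0$,
\[
\max_i\big|\{(T_n+\lambda)^{-1}\phi\}(x_i)\big|^2\ge ct^{1-\beta}/\lambda^2 .
\]
The representer $r_n$ is linear in $g$, and $\max\{|b+b'|,|b-b'|\}\ge|b'|$. So for one of the two signs, $\max_ir_n(x_i)^2\ge ca^2t^{1-\beta}/\lambda^2$ with probability at least $p_0/2$. By (\ref{vup}), (\ref{dom}) and Markov's inequality, $V_n\le C\Gamma a^2t/\lambda^2$ with probability at least $1-p_0/4$. Both events occur together with probability at least $p_0/4$.
\end{proof}

Set $A_1=\max\{(\gamma\eta)^{-1},6^{1/\beta}\}$. For $A_1\theta\le\lambda\le1$, let $J=J(n)$ be the largest integer with $\gamma^J\ge\max\{\theta,\gamma\eta\rho\}$, and put $t=\gamma^J$. Then $n\ge6$, $J\ge1$ and
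\begin{equation}\label{tchoice}
\theta\le t\le\eta\lambda,\qquad t\asymp\max\{\theta,\rho\},\qquad nt^\beta\asymp\max\{1,\nu\},\qquad\lambda^2\le Ct^{1+q}.
\end{equation}
All our examples have the form $g=\sum_{j\ge0}\pm a_j\phi_j$ with unit vectors $\phi_j\in\Hs_j$. At an index $J(n)$ used in a construction, $\phi_J$ is the vector of Lemma \ref{L:weight}. The other $\phi_j$ are arbitrary. Whatever the signs, (\ref{spec}) gives
\begin{equation}\label{series}
Q(s)\asymp\sum_j\frac{a_j^2}{\gamma^j+s},\qquad V+\theta W\le C\sum_{j<J}a_j^2\gamma^{-j}+\frac{2t}{\lambda^2}\sum_{j\ge J}a_j^2 .
\end{equation}

\paragraph{A family of functionals for $0<\delta\le\tau<1$.} Let $J_1<J_2<\cdots$ be a finite or infinite sequence with $qJ_{k+1}>J_k$, and put $t_k=\gamma^{J_k}$. Define
\begin{equation}\label{gap}
a_j^2=\begin{cases}\gamma^{\delta j}&\text{if }j=J_k\text{ for some }k,\\ 0&\text{if }qJ_k<j<J_k\text{ for some }k,\\ \gamma^{\tau j}&\text{otherwise.}\end{cases}
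\end{equation}
Since $a_j^2\le\gamma^{\delta j}$ and $0<\delta<1$, we have $Q(s)\le Cs^{\delta-1}$. For each $j$ there is $i\ge j$ with $a_i^2\ge\gamma^{\tau j}$: take $i=J_k$ if $j$ lies in the $k$th gap, and $i=j$ otherwise. Choosing $j$ with $\gamma s<\gamma^j\le s$ gives $Q(s)\ge cs^{\tau-1}$. Thus $g\in\G(\delta,\tau,L_0)$, with $L_0$ independent of the sequence. Summing geometric series also gives
\begin{equation}\label{sums}
\sum_{j<J_k}a_j^2\gamma^{-j}\le C\big(t_k^{\delta-q}+t_{k-1}^{\delta-1}\big),\qquad\sum_{j\ge J_k}a_j^2\le Ct_k^\delta,
\end{equation}
where the term in $t_{k-1}$ is absent for $k=1$.

\begin{proof}[Proof of Theorem \ref{T:lower}(b)]
For $\tau<1$, use (\ref{gap}) with the single index $J_1=J(n)$. For $\tau=1$, use $g=\phi_0\pm t^{\delta/2}\phi_J$. This lies in $\G(\delta,1,L_0)$ because $t^\delta/(t+s)\le s^{\delta-1}$. In both cases (\ref{tchoice}) and (\ref{series}) give
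\[
V+\theta W\le C\big(t^{\delta-q}+t^{1+\delta}/\lambda^2\big)\le Ct^{1+\delta}/\lambda^2 .
\]
This is (\ref{dom}) with $a^2=t^\delta$ and a constant $\Gamma$. Lemma \ref{L:weight} gives $\E\Lambda_n\ge c\min\{1,1/\nu\}$ for one sign. If $\nu\ge1$, then $t\asymp\rho$, and (\ref{vup}) gives $\E V_n\le C\rho^{\delta-q}=C\lambda^{-\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
Condition (\ref{new}) says that $\nu\to\infty$, and the condition in (c) says that $\liminf\nu>0$. By Lemma \ref{L:clt}, we only need to decide whether $\E\Lambda_n\to0$.

Part (a), and sufficiency in (b), follow from Theorems \ref{T:upper} and \ref{T:lower}(b). Sufficiency in (c) follows from Theorem \ref{T:all} and Lemma \ref{L:fixed}, since $\nu_g=\nu(\rho_g/\rho)^\beta$.

\textit{Necessity in (b).} Suppose that $\nu$ is bounded along a subsequence. We have $J(n)\to\infty$ and $\delta-q<0$. So we can choose $n_1<n_2<\cdots$ in this subsequence such that $J_k=J(n_k)$ satisfies $qJ_k>J_{k-1}$ and $t_k^{\delta-q}\ge t_{k-1}^{\delta-1}$. Define $g$ by (\ref{gap}). By (\ref{tchoice}), (\ref{series}) and (\ref{sums}), condition (\ref{dom}) holds at sample size $n_k$, with $a=a_{J_k}$ and with $\Gamma$ independent of $k$ and of the signs. Also $n_kt_k^\beta$ is bounded.

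By Lemma \ref{L:weight}, whatever the other signs are, one choice of the sign of $\phi_{J_k}$ gives $\E\Lambda_{n_k}\ge c$. Now choose all signs by independent fair coin tosses. For each $k$, the inequality $\E\Lambda_{n_k}\ge c$ holds for a set of signs of probability at least $1/2$. By the reverse Fatou lemma, it holds for infinitely many $k$ with probability at least $1/2$. Any such choice of signs gives a fixed $g$ for which normality fails.

\textit{Necessity in (c).} Suppose that $\nu\to0$ along a subsequence. We choose $n_k$ in it inductively, with $J_k=J(n_k)$ increasing, and put
\begin{equation}\label{lac}
g=\phi_0+\sum_{k\ge1}\pm b_k\phi_{J_k},\qquad b_k^2=2^{-k}t_k^\delta,\qquad t_k=\gamma^{J_k}.
\end{equation}
Then $g\in\mathcal S_\delta$. Moreover $\mathcal S_\delta\subset\G(\delta,1)$, because $u+s\ge u^\delta s^{1-\delta}$. At sample size $n_k$, (\ref{series}) gives
\begin{equation}\label{lacv}
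V+\theta W\le C_k+4b_k^2t_k/\lambda^2,
\end{equation}
where $C_k\ge1$ depends only on $n_1,\dots,n_{k-1}$. Here
\[
b_k^2t_k/\lambda^2=2^{-k}(t_k/\rho)^{1+\delta}\ge2^{-k}\nu^{-(1+\delta)/\beta}.
\]
Choose $n_k$ so large that this exceeds $C_k$. Then (\ref{dom}) holds with $\Gamma=5$, and $n_kt_k^\beta$ is bounded. The random choice of signs finishes the proof as before.
\end{proof}

\section{Proof of Theorem \ref{T:bias}}

Write $G=(T+\lambda)^{-1}$ and $N=\lambda^{-\beta}$, so that $N\to\infty$ and $N/n\to0$. By (\ref{sob}),
\begin{equation}\label{gk}
\|GK_x\|_\pi^2+\lambda\|GK_x\|_\Hs^2=\langle K_x,GK_x\rangle_\Hs\le CN .
\end{equation}
Take the unit vector $\psi\in\Hs_j$ of Lemma \ref{L:spike} centered at $x$, with $\gamma\lambda<\gamma^j\le\lambda$. Then
\[
c\lambda^{(1-\beta)/2}\le\psi(x)=\langle(T+\lambda)\psi,GK_x\rangle_\Hs\le2\lambda\|GK_x\|_\Hs .
\]
These two bounds show that $D\asymp\lambda NV$.

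By (\ref{rel}), $\lambda^2\|\Delta\|_\Hs^2=O_\PP(D/n)$. Along any subsequence on which $\lambda W/V$ is bounded away from zero, $D/n=o(\lambda^2W)$, and the theorem follows from the triangle inequality. We may therefore assume that $\lambda W/V\to0$. Applying (\ref{sob}) at $\min\{1,V/W\}$ then gives
\begin{equation}\label{flat}
\|r\|_\infty^2=o(NV).
\end{equation}

\textit{Step 1: linearization.} Let $\Delta_1=n^{-1}\sum_jGY_jr$. Then
\begin{equation}\label{vstat}
(T_n+\lambda)(\Delta-\Delta_1)=(T-T_n)\Delta_1=n^{-2}\sum_{i,j}Y_iGY_jr .
\end{equation}
We show that this has $\|\cdot\|_*$ norm $O_\PP(N\sqrt V/n)$. By (\ref{gk}), $\E\|GY_jr\|_\pi^2\le CNV$.

For the terms with $i\ne j$, split the indices into three nearly equal blocks. Fix a block for $i$ and a block for $j$, possibly the same, and let $I$ be a block different from both. Each term is centered in $x_i$ and in $x_j$ separately. So, given the sites in $I$, terms with different unordered pairs $\{i,j\}$ are uncorrelated in the inner product of $\|\cdot\|_{*,I}$. By (\ref{one}), each has $\E\|Y_iGY_jr\|_{*,I}^2\le CN^2V$. Summing over the nine choices of blocks, these terms contribute $O_\PP(N\sqrt V/n)$.

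The terms with $i=j$ add up to
\[
n^{-1}T\Delta_1-n^{-2}\sum_iw(x_i)K_{x_i},\qquad w(x)=(GTr)(x)-r(x)\langle K_x,GK_x\rangle_\Hs .
\]
Here $\|n^{-1}\sum_iw(x_i)K_{x_i}\|_*\le\|w\|_n=O_\PP(N\sqrt V)$. By Lemma \ref{L:lev},
\[
\|T\Delta_1\|_*^2\le\|\Delta_1\|_\pi^2\int\|K_x\|_*^2\,d\pi(x)=O_\PP(N^2V/n).
\]
This proves the claimed bound for (\ref{vstat}). Consequently
\begin{equation}\label{second}
\lambda^2\|\Delta-\Delta_1\|_\Hs^2=O_\PP(\lambda N^2V/n^2)=o_\PP(D/n).
\end{equation}

\textit{Step 2: a law of large numbers.} The vectors $\zeta_i=\lambda GY_ir$ are independent and centered, with average $\lambda\Delta_1$. Since $\lambda^2\|GTr\|_\Hs^2\le\lambda V=o(D)$,
\[
\E\|\zeta_1\|_\Hs^2=D-\lambda^2\|GTr\|_\Hs^2=D\{1+o(1)\}.
\]
By (\ref{gk}) and (\ref{flat}), uniformly in $x_1$ and in $v$,
\begin{gather*}
\|\zeta_1\|_\Hs^2\le C\lambda N\|r\|_\infty^2=o(nD),\\
\E\langle\zeta_1,v\rangle_\Hs^2\le\lambda^2\|r\|_\infty^2\|Gv\|_\pi^2\le\lambda\|r\|_\infty^2\|v\|_\Hs^2=o(D)\|v\|_\Hs^2 .
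\end{gather*}
It follows that
\[
\operatorname{Var}\|\lambda\Delta_1\|_\Hs^2\le n^{-3}\E\|\zeta_1\|_\Hs^4+2n^{-2}\E\langle\zeta_1,\zeta_2\rangle_\Hs^2=o(D^2/n^2),
\]
and that $\E\langle\lambda r,\lambda\Delta_1\rangle_\Hs^2=o(\lambda^2W\cdot D/n)$. Hence
\[
\lambda^2\|r+\Delta_1\|_\Hs^2=(\lambda^2W+D/n)\{1+o_\PP(1)\}.
\]
Since $B_n=\lambda\|r+\Delta\|_\Hs$, the theorem follows from (\ref{second}). \qed

\section{Proofs for Section \ref{S:ex}}

\begin{proof}[Proof of Corollary \ref{C:point}]
Put $\delta=1-(d+2|\alpha|)/(2m)$. Inequality (\ref{gn}) gives (\ref{a2}). Test (\ref{spec}) with a bump centered at $x_0$ whose profile satisfies $D^\alpha\chi(0)=1$. By (\ref{bump}), $Q(t)\ge ct^{-|\alpha|/m-\beta}=ct^{\delta-1}$. This does not require $x_0$ to be an interior point. So $g\in\G(\delta,\delta)$. Now use Theorems \ref{T:all} and \ref{T:upper}, together with (\ref{vlow}) and $V\le Q(\lambda)$.
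\end{proof}

\begin{proof}[Proof of Corollary \ref{C:l2}]
As $\Hs$ is dense in $L_2$, (\ref{spec}) gives $\int u^{-1}d\mu=Q(0+)=\int h^2/p\,dx$. Hence $g\in\G(1,1)$ and $V\to\int h^2/p\,dx$. By dominated convergence, $\lambda W\to0$. Normality follows from Theorem \ref{T:upper}. By (\ref{sob}), $\|r\|_\infty^2=O(\lambda^{-\beta})=o(nV)$, so (\ref{lind}) holds. Theorems \ref{T:iid} and \ref{T:bias} give the variance and the bias. If $h/p\in\Hs$, then $g=T(h/p)$ and $W\to\|h/p\|_\Hs^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:series}]
Use (\ref{nu}) with $\delta=\kappa$ and $\tau=1$. Part (a) follows from Theorem \ref{T:clt}(c), because $\mathcal S_\kappa\subset\G(\kappa,1)$ and the counterexample (\ref{lac}) lies in $\mathcal S_\kappa$.

The conditions in (b) say that $\liminf\nu>0$ and $n\rho^\kappa=O(1)$. If they hold, Theorem \ref{T:all} and Lemma \ref{L:fixed} give
\[
B_n^2/\VAR=O_\PP(n\lambda^2/\rho_g)=O_\PP(n\rho^\kappa\cdot\rho/\rho_g)=o_\PP(1),
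\]
and the convergence follows from (a).

Conversely, taking $f=0$ shows that $\liminf\nu>0$ is necessary. Assume this, so that $t\asymp\rho$ in (\ref{tchoice}), and suppose that $n\rho^\kappa\to\infty$ along a subsequence. Choose $n_k$ in it and define $g$ by (\ref{lac}) with all signs positive. The last term of (\ref{lacv}) is now bounded, so $\E V_n\le CC_k$ at $n=n_k$. Since $\kappa<1$, we can take $n_k$ so large that
\[
b_k^2=2^{-k}t_k^\kappa\ge kC_k\max\{t_k,1/n_k\}.
\]
At sample size $n_k$, let $f=\phi_{J_k}$. Then $l(f)=b_k$ and $\E\|f\|_n^2\le Ct_k$. Hence
\[
\BIAS_f=\langle r_n,f\rangle_n-l(f)=-b_k+O_\PP\big(\sqrt{C_kt_k}\big)=-b_k\{1+o_\PP(1)\},
\]
while $\VAR=O_\PP(C_k/n_k)=o_\PP(b_k^2)$. The centered statistic therefore diverges along $n_k$.
\end{proof}

\end{document}
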